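\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\pd}{\partial}
\newcommand{\cu}{\mathfrak c}
\newcommand{\sh}{\mathfrak e}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
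\newcommand{\cW}{\mathcal W}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Cusp universality for deformed sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cusp universality, Pearcey process, sparse random matrices, cumulant expansion}

\begin{document}

\begin{abstract}
We study $H=W+\lambda V$, with $W$ a real symmetric $N\times N$ sparse random matrix and $V$ a deterministic diagonal matrix, at the coupling where two components of the spectrum merge. For every sparsity $q\ge N^{\delta}$ we construct a deterministic critical coupling and prove that the eigenvalue gaps at the resulting cusp have the same asymptotic law as in the Gaussian model. The eigenvalues themselves carry a common, independent Gaussian shift, which overtakes the Pearcey scale $N^{-3/4}$ at $q\sim N^{1/4}$. The proof converts the higher cumulants of $W$, to all orders, into changes of the diagonal deformation. It does not need an optimal local law for $H$.
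\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the closing of a spectral gap in the ensemble
\begin{equation}\label{eq:model}
H=W+\lambda V .
\end{equation}
Here $W$ is a sparse random matrix, such as the centered and normalized adjacency matrix of an Erd\H{o}s--R\'enyi graph with mean degree $q^2$, and $V$ is a diagonal matrix whose entries form two separated groups. For large $\lambda$ the spectrum has a gap between the groups. The gap closes as $\lambda$ decreases, and at that moment the limiting density vanishes like $|E-\cu|^{1/3}$ at a point $\cu$, called a \emph{cusp}. After the bulk and the square root edge, this is the third and last kind of local behavior of the density of a Wigner-type matrix \cite{AEK}.

For $q\sim N^{1/2}$, the matrix $H$ is a deformed Wigner matrix and the cusp is well understood. The eigenvalue spacing is $N^{-3/4}$, and the critical window for $\lambda$ has width $N^{-1/2}$. The local statistics are those of the Pearcey process or of its real symmetric analogue, whatever the law of the entries \cite{EKS,CEKS,EHR}.

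For $q\ll N^{1/2}$ and $\lambda=0$, universality is known for all $q\ge N^\delta$ in the bulk \cite{HLY15} and, after a random recentering, at the edge \cite{HY}. As far as we know, cusp universality has not been proved in any range $q\le N^{1/2-\epsilon}$. There are three obstacles. The coupling must be tuned to precision $N^{-1/2}$, and the number of cumulants of $W$ that matter at this precision is unbounded as $\delta\to0$. The position of the cusp is random on a scale that can far exceed the spacing. Finally, the dense proofs start from an optimal local law, which rests on a cancellation special to the cusp, and the higher cumulants produce many new terms that would have to share this cancellation.

Our main result (Theorem \ref{thm:main}) is cusp universality for all $q\ge N^\delta$. We construct a deterministic coupling $\lambda_c$ such that, throughout the window $\lambda=\lambda_c+O(N^{-1/2})$, the eigenvalues at the cusp behave like those of the deformed Gaussian orthogonal ensemble (GOE), translated by an independent Gaussian variable of order $N^{-1/2}q^{-1}$. The gaps are thus always universal, while a single eigenvalue passes from Pearcey to Gaussian fluctuations at $q\sim N^{1/4}$ (Corollary \ref{cor:regimes}). At an edge, the corresponding threshold is $N^{1/6}$ \cite{LS18,HLY20}. Under a nondegeneracy condition, the result extends to uncentered adjacency matrices (Theorem \ref{thm:graph}).

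Our starting point is an idea of Lee and Yeo \cite{LY}, who studied \eqref{eq:model} under a hypothesis that excludes cusps. From a cumulant expansion they found that the leading effect of sparsity can be encoded by \emph{changing the distribution of the diagonal entries of $V$}, namely by convolving it with a two-point measure. We show that a version of this principle holds to every order in $1/q$, and that it holds for the local statistics themselves.

The mechanism is as follows. Each term of an iterated cumulant expansion involves boundedly many indices. Once their rows have been made Gaussian, rotation invariance lets us diagonalize the block that they span. The term then only exchanges a few diagonal entries of the deformation for others. Near a cusp, and up to an error $1/N$, such an exchange is seen through just three power sums. One of them generates translations of the spectrum. The other two can be compensated by moving the coupling and the point about which we expand.

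\subsection{Related works}

Cusp statistics were discovered by Br\'ezin and Hikami \cite{BH} for the Gaussian unitary ensemble with an external source, and were studied further in \cite{TW,BK,CP}. Universality was proved for Wigner-type matrices by Erd\H{o}s, Kr\"uger and Schr\"oder \cite{EKS} in the complex case, and jointly with Cipolloni \cite{CEKS} in the real case. Erd\H{o}s, Henheik and Riabov \cite{EHR} treated correlated entries. These works assume that $\sqrt N\,W_{ij}$ has bounded moments. A cusp also appears in the Hermitization of a sparse digraph \cite{He}, where a symmetry pins it at the origin.

For sparse matrices, the local law and edge universality go back to \cite{EKYY1,EKYY2}. Lee and Schnelli \cite{LS18} found the deterministic shift of the edge, and Huang, Landon and Yau \cite{HLY20} found its Gaussian fluctuation. Higher order corrections were obtained in \cite{HK,Le,HY}. Recent approaches include the Bernoulli flow \cite{HeK} for the delocalized phase, and a characterization of the sine and Airy processes by loop equations \cite{BoH}.

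Several of our tools have precedents. Compensating a cumulant by time-dependent parameters along an interpolation is due to Lee and Schnelli \cite{LS15,LS18}. Iterated expansions and the parity of indices are used in \cite{HK,SX}. Cutoffs inside the observable appear in \cite{TV}, and smoothed counting functions in \cite{EYY}. Removing and reinserting finitely many vertices is the cavity method (see, e.g., \cite{ASS}), and our power sums play the role of the invariants in the supersymmetric formalism \cite{MF}.

\subsection{Organization of the paper}

Section \ref{sec:def} contains the model and the theorems. Section \ref{sec:prelim} introduces the observables and states the comparison estimate. Section \ref{sec:primary} gives a weak local law and constructs a cubic polynomial $Q$ that describes the effect of adding Gaussian rows. Section \ref{sec:exp} expresses every cumulant term through $Q$. The comparison estimate is proved in Section \ref{sec:flow}, and the theorems in Section \ref{sec:behavior}. Two standard arguments are placed in the Appendix.

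\subsection{Notations}

Constants $c,C$ and the word ``bounded'' never depend on $N$. We put $[N]=\{1,\dots,N\}$, $\pair B=N^{-1}\Tr B$ and
\[
\eta_0=N^{-3/4}.
\]
Eigenvalues are listed in increasing order. The minor of $K$ without the indices in $I$ is $K^{(I)}$, and $\pd_{ij}$ is the derivative in the entry $K_{ij}=K_{ji}$.

\begin{definition}[High probability and stochastic domination]
An event has high probability if its complement has probability $O(N^{-C})$ for each fixed $C$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\epsilon Y$ with high probability for each fixed $\epsilon>0$, uniformly in all parameters. We use the same notation for deterministic quantities.
\end{definition}

\section{Definition and main results}\label{sec:def}

\subsection{Definition of the model}

\begin{definition}[Sparse random matrices]\label{def:W}
Fix $\delta>0$ and let $N^\delta\le q\le N^{1/2}$. The matrix $W$ is real symmetric, with independent centered entries $(W_{ij})_{i\le j}$ that satisfy
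\begin{equation}\label{eq:mom}
\E|W_{ij}|^n\le \frac{C_n}{Nq^{n-2}}\qquad(n\ge2).
\end{equation}
The off-diagonal entries are identically distributed, with variance $1/N$ and cumulants $\kappa_n$. We put $s=Nq^2\kappa_4$ and assume that $s\ge c>0$.
\end{definition}

\begin{assumption}\label{ass:V}
The matrix $V=\diag(V_1,\dots,V_N)$ is real and deterministic, and $c_V\le|V_i|\le 1/c_V$ for a constant $c_V\in(0,1/10]$. The numbers $v_k=\pair{V^{-k}}$ satisfy
\[
v_2=1,\qquad v_3=0 .
\]
We denote by $N_-$ the number of negative entries of $V$.
\end{assumption}

The two equations can be arranged by a translation and a dilation whenever $\omega\mapsto\pair{(V-\omega)^{-2}}$ has a critical point at a distance of order one from the spectrum of $V$. This covers every potential that takes two values in fixed proportions. The Br\'ezin--Hikami model has $V_i=\pm1$ in equal proportions.

\subsection{The cusp of the deformed semicircle law}

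Let $m_\lambda$ be the Stieltjes transform of the free convolution of the semicircle law with the empirical distribution of $\lambda V$. For $z\in\CC^+$, the number $\Omega_\lambda(z)=z+m_\lambda(z)$ is the only solution in $\CC^+$ of $f_\lambda(\Omega)=z$ \cite{Pas,Bi}, where
\begin{equation}\label{eq:f}
f_\lambda(\omega)=\omega-\pair{(\lambda V-\omega)^{-1}}
=-\frac{v_1}{\lambda}+\Big(1-\frac1{\lambda^2}\Big)\omega-\frac{v_4}{\lambda^4}\,\omega^3+O(\omega^4).
\end{equation}
At $\lambda=1$ there is therefore a cusp at $\cu=-v_1$. It opens into a gap for $\lambda>1$ and becomes a positive local minimum for $\lambda<1$.

Let $W^G$ be a GOE matrix with off-diagonal variance $1/N$, independent of $W$. For fixed $\alpha\in\R$, our reference model and its center are
\[
H^G=W^G+(1+\alpha N^{-1/2})V,\qquad \cu_\alpha=-\frac{v_1}{1+\alpha N^{-1/2}} .
\]
The statistics of $H^G$ near $\cu_\alpha$ on the scale $\eta_0$ are the real symmetric Pearcey statistics of \cite{CEKS}.

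\subsection{Main results: Cusp universality}

Define
\[
\sigma^2=\frac{s\,v_4}{Nq^2},\qquad h=\frac1{N^{3/4}}+\frac1{N^{1/2}q},
\]
and let $Z$ be a standard normal variable independent of $H^G$.

\begin{theorem}[Cusp universality]\label{thm:main}
Let $W$ and $V$ be as in Definition \ref{def:W} and Assumption \ref{ass:V}. There are deterministic numbers
\begin{equation}\label{eq:lc}
\lambda_c=1+\frac{3sv_4}{2q^2}+O(q^{-3}),\qquad \sh=\frac{3sv_1v_4}{2q^2}+O(q^{-3})
\end{equation}
with the following property. Fix $\alpha\in\R$, $j\in\mathbb Z$ and $k\ge0$, and put $i=N_-+j$. Let $(\mu_l)$ be the eigenvalues of
\[
H=W+(\lambda_c+\alpha N^{-1/2})V
\]
and let $(\mu_l^G)$ be those of $H^G$. Then for every $F\in C_c^\infty(\R^{1+k})$,
\begin{multline*}
\E F\Big(\frac{\mu_i-\cu_\alpha-\sh}{h},\ \big(N^{3/4}(\mu_{i+l}-\mu_i)\big)_{l=1}^k\Big)\\
-\E F\Big(\frac{\mu^G_i-\cu_\alpha+\sigma Z}{h},\ \big(N^{3/4}(\mu^G_{i+l}-\mu^G_i)\big)_{l=1}^k\Big)\longrightarrow0 .
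\end{multline*}
\end{theorem}

\begin{corollary}[Transition at $q\sim N^{1/4}$]\label{cor:regimes}
In the setting of Theorem \ref{thm:main}, let
\[
\mathbf x=N^{3/4}(\mu_{i+l}-\cu_\alpha-\sh)_{l=0}^k,\qquad \mathbf x^G=N^{3/4}(\mu^G_{i+l}-\cu_\alpha)_{l=0}^k .
\]
\begin{enumerate}
\item If $q/N^{1/4}\to\infty$, then $\E F(\mathbf x)-\E F(\mathbf x^G)\to0$.
\item If $N^{3/4}\sigma\to\varsigma\in(0,\infty)$, then $\E F(\mathbf x)-\E F(\mathbf x^G+\varsigma Z(1,\dots,1))\to0$.
\item If $q\le N^{1/4-\epsilon}$ for a fixed $\epsilon>0$, then $(\mu_i-\cu_\alpha-\sh)/\sigma$ converges in law to $Z$.
\end{enumerate}
\end{corollary}

\begin{remark}
The refined law of \cite{LY} replaces each $\lambda V_i$ by the two values $\lambda V_i\pm\sqrt s/q$. Expanding the analogue of \eqref{eq:f} shows that this law has a cusp at the coupling $1+3sv_4/(2q^2)+O(q^{-4})$ and the position $\cu+3sv_1v_4/(2q^2)+O(q^{-4})$. It thus predicts both leading terms of \eqref{eq:lc}, although it was designed for a regular edge. For small $q$, the error terms in \eqref{eq:lc} exceed the critical window. The exact $\lambda_c$ and $\sh$ are defined in Section \ref{sec:flow} by an ordinary differential equation.
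\end{remark}

\subsection{Main results: Erd\H{o}s--R\'enyi graphs}

Let $\mathsf A$ be the adjacency matrix of $G(N,p)$, with $N^{2\delta}\le Np\le N/10$. Then $W=(\mathsf A-\E\mathsf A)/\sqrt{Np(1-p)}$ satisfies Definition \ref{def:W} with $q=\sqrt{Np}$ and $s=(1-6p+6p^2)/(1-p)$. The centering can be removed.

\begin{theorem}[Adjacency matrices]\label{thm:graph}
Suppose in addition that $|v_1|\ge c>0$. Let $\iota=1$ if $v_1<0$ and $\iota=0$ otherwise. Let $(\widetilde\mu_l)$ be the eigenvalues of
\[
\frac{\mathsf A+p\,\mathrm I}{\sqrt{Np(1-p)}}+(\lambda_c+\alpha N^{-1/2})V .
\]
If $i-N_-$ is fixed, then $N^{3/4}(\widetilde\mu_{i-\iota}-\mu_i)\to0$ in probability. In particular, Theorem \ref{thm:main} and Corollary \ref{cor:regimes} hold with $\widetilde\mu_{l-\iota}$ in place of $\mu_l$.
\end{theorem}

For a two-valued potential, $v_1\ne0$ means that the two proportions differ. We make no claim about the uncentered matrix when $v_1=0$.

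\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible matrices and observables}

Throughout, $\lambda$ and $\omega$ are real parameters with
\begin{equation}\label{eq:range}
|\lambda-1|+|\omega|\le C/q .
\end{equation}

\begin{definition}[Admissible matrices]
A real symmetric matrix $K=W'+\diag(d_i)$ is admissible if the following hold.
\begin{enumerate}
\item Its index set differs from $[N]$ by boundedly many elements.
\item The entries of $W'$ are centered, independent up to symmetry, and satisfy bounds of the form \eqref{eq:mom}. All but boundedly many off-diagonal entries have variance $1/N$.
\item The $d_i$ are deterministic, $c_V/2\le|d_i|\le2/c_V$, and $d_i=\lambda V_i$ for indices in $[N]$.
\end{enumerate}
We let $\nu(K)$ be the number of negative $d_i$. It is held fixed when we differentiate in the entries.
\end{definition}

For $z\in\CC^+$ let $G=(K-z)^{-1}$ and $m_K=N^{-1}\Tr G$. Taking arguments in $(-\pi,0)$, define
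\[
\ell_K(z)=\Tr\log(K-z)-\frac N2(z-\omega)^2+\ii\pi\nu(K),\qquad
\theta_K(z)=-\frac{\ell_K'(z)}N=z+m_K(z)-\omega .
\]
We shall work with
\[
X_x(K)=-\eta_0\ell_K'(x+\ii\eta_0)=N^{1/4}\theta_K(x+\ii\eta_0),\qquad Y_K(z)=-\frac1\pi\Im\ell_K(z).
\]
The first quantity is small only when $x$ is near the random position of the cusp. The second is a smoothed version of the counting function $n_K(E)=\#\{l:\mu_l(K)<E\}-\nu(K)$.

\begin{definition}[Observables]
Let $R\to\infty$ with $R\le N^{o(1)}$. An observable of level $R$ is a family
\[
\Phi_x(K)=\varphi\big(X_x(K),Y_K(x+\zeta_1),\dots,Y_K(x+\zeta_M)\big),\qquad x\in\R,
\]
with $M$ bounded and with $\zeta_l\in\CC^+$ satisfying $|\zeta_l|\prec\eta_0\prec\Im\zeta_l$. The function $\varphi:\CC\times\R^M\to\CC$ is smooth, vanishes for $|X|\ge R$, and satisfies $\|\varphi\|_{C^n}\prec1$ for every fixed $n$.
\end{definition}

We also write $\Phi_x(K)=\Phi_x[\ell_K]$. Adding a real constant to $\ell_K$ does not change this value.

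Two deterministic facts will be used repeatedly. Since $\theta_K$ maps $\CC^+$ to itself, the Schwarz--Pick lemma gives
\begin{equation}\label{eq:pick}
|\theta_K'(z)|\le|\theta_K(z)|/\Im z .
\end{equation}
Hence $\log|\theta_K|$ is $1$-Lipschitz in the hyperbolic metric, and $|\theta_K(x+\zeta_l)|\prec N^{-1/4}|X_x(K)|$. Next, deleting one index changes $\Tr G$ by $O(1/\Im z)$, by interlacing. So if $K$ and $K'$ agree after boundedly many indices are deleted, then
\begin{equation}\label{eq:rank}
|X_x(K)-X_x(K')|\le C .
\end{equation}

\subsection{Properties of the Gaussian model}

A small constant $c_0>0$, depending only on $c_V$, is chosen in the Appendix. The next lemma is deduced there from \cite{EKS}.

\begin{lemma}\label{lem:gauss}
Take $\omega=0$. Simultaneously for all $|x-\cu|\le c_0/2$,
\[
1+|X_x(H^G)|\prec 1+\Big(\frac{|x-\cu_\alpha|}{\eta_0}\Big)^{1/3}\prec1+|X_x(H^G)| .
\]
Moreover, $|\mu_i^G-\cu_\alpha|\prec\eta_0$ when $i-N_-$ is bounded.
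\end{lemma}

\subsection{Outline of proof}

We interpolate between the two models while moving $\lambda$ and $\omega$. Put $\vartheta=q^{-1}+N^{-1/4}$.

\begin{proposition}[Comparison]\label{prop:comp}
There are a constant $a>0$, a number $\sh$, and $C^1$ functions $\lambda(t),\omega(t)$ on $[0,1]$, with $\lambda(0)=1$ and $\omega(0)=0$, such that $\lambda_c=\lambda(1)$ and $\sh$ satisfy \eqref{eq:lc} and the following holds. Fix $\alpha$ and let
\[
H_t=\sqrt t\,W+\sqrt{1-t}\,W^G+(\lambda(t)+\alpha N^{-1/2})V .
\]
Let $\Phi$ be an observable, let $\xi=O(1/h)$ be real, and let $\psi$ be a smooth function with bounded derivatives, supported in $|x-\cu|\le a$. Define, with $\omega=\omega(t)$,
\[
\widehat u(t)=\frac1{\eta_0}\int e^{\ii\xi x}\psi(x)\,\E\Phi_x(H_t)\,\dd x .
\]
Then
\[
\widehat u(1)=e^{\ii\xi\sh-\xi^2\sigma^2/2}\,\widehat u(0)+O_\prec(\vartheta).
\]
\end{proposition}

The time derivative of $\E\Phi_x(H_t)$ is a combination of terms $\E\pd_{ij}^n\Phi_x$ whose coefficients have total size $N/q$. We must therefore evaluate each term up to $1/N$. The expansion parameter is $\theta_K$, which the cutoff in $\varphi$ keeps of order $N^{-1/4}$, so a cubic expansion is enough. Section \ref{sec:exp} shows that each term is a deterministic combination of the six nonconstant coefficients of one polynomial $Q$. Four of these coefficients are derivatives in $x$, and they produce the translation. The choice of $\lambda(t)$ and $\omega(t)$ removes the other two.

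All errors are proportional to the probability that $|X_x|\le 2R$. We do not know in advance for which $x$ this occurs. We only need the expected Lebesgue measure of the set of such $x$, and we bound it by applying the comparison to the cutoff itself. This step takes the place of the optimal local law.

\section{Primary estimates}\label{sec:primary}

In Sections \ref{sec:primary} and \ref{sec:exp}, we fix $t\in[0,1]$, parameters as in \eqref{eq:range}, and an observable of level $R$. We write $H=\sqrt t\,W+\sqrt{1-t}\,W^G+\lambda V$ and assume that $|x-\cu|\le c_0/2$. Set
\[
\pi_x=\P\big(|X_x(H)|\le2R\big)+N^{-2},\qquad
u\approx u'\ \Longleftrightarrow\ |u-u'|\prec N^{-1}\pi_x .
\]
For polynomials, $\approx$ refers to each coefficient. A \emph{modification} of $H$ is an admissible matrix that agrees with $H$ after boundedly many indices are deleted. The letters $D,D'$ denote products of boundedly many derivatives $\pd_{ij}$.

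\subsection{Weak estimates}

Let $\mathbf S=\{E+\ii\eta:|E-\cu|\le c_0,\ N^{-4/5}\le\eta\le c_0\}$ and $\varepsilon_N=q^{-1}+N^{-1/10}$. The following lemma is proved in the Appendix.

\begin{lemma}[Weak local law]\label{lem:weak}
Let $K$ be admissible. With high probability, for all $z\in\mathbf S$,
\[
\max_{i,j}|G_{ij}|\le C,\qquad |z+m_K(z)|\le C|z-\cu|^{1/3}+o(1).
\]
Moreover, $\max_{i\ne j}|G_{ij}|\prec\varepsilon_N$.
\end{lemma}

We use the cumulant expansion in the following form \cite[Lemma 3.2]{LS18}. For a centered variable $w$, a smooth function $f$ and $r>0$,
\begin{align*}
\E\, wf(w)&=\sum_{n=2}^{n_0}\frac{\kappa_n(w)}{(n-1)!}\,\E f^{(n-1)}(w)+\mathcal R,\\
|\mathcal R|&\le C\,\E|w|^{n_0+1}\sup_{|y|\le r}|f^{(n_0)}(y)|+C\,\E\big[|w|^{n_0+1};|w|>r\big]\,\|f^{(n_0)}\|_\infty .
\end{align*}
We apply it with $r=q^{-1/2}$, either to $f=D\Phi_x$ or to a product of resolvent entries.

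The derivatives of $Y_K$ and $X_x$ are polynomials in the entries of $G$ and $\eta_0G^2$ and their conjugates. Also $\Im z\,|(G^2)_{ij}|\le(\Im G_{ii}\Im G_{jj})^{1/2}$. Hence each derivative of $f$ is bounded by a power of $N$, and it is $O_\prec(1)$ by Lemma \ref{lem:weak}. By the resolvent identity, the latter bound persists when one entry is moved by $O(q^{-1/2})$. Since the random parts of the entries are $O_\prec(1/q)$, the remainder is smaller than any prescribed power of $N$ once $n_0$ is large in terms of that power and $\delta$.

Let $\mathcal E$ be a set of off-diagonal positions. For $\tau\in[0,1]$, form $K(\tau)$ by replacing $K_e$, $e\in\mathcal E$, with $\sqrt\tau K_e+\sqrt{1-\tau}\,g_e$, where the $g_e$ are independent Gaussians with the same variances. The second cumulants cancel, and
\begin{equation}\label{eq:interp}
\frac{\dd}{\dd\tau}\E f(K(\tau))=\sum_{e\in\mathcal E}\sum_{n=3}^{n_0}\frac{\tau^{n/2-1}\kappa_n(K_e)}{2(n-1)!}\,\E\,\pd_e^nf(K(\tau))+O(N^{-C}).
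\end{equation}

\begin{lemma}\label{lem:del}
Let $K$ be a modification of $H$. Then $\E|D\Phi_x(K)|\prec\pi_x$. If $K^0$ arises from $K$ by setting the random parts of boundedly many entries to zero, then $\E D\Phi_x(K)\approx\E D\Phi_x(K^0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rank}, $D\Phi_x(K)$ vanishes unless $|X_x(H)|\le R+C\le 2R$. This gives the first claim.

For the second, it suffices to remove one entry $w$. Expand in $w$ about $K^0$, which is independent of $w$. The linear term has mean zero. The second order remainder is $O_\prec(w^2)$, and it vanishes unless $|X_x(K^0)|\le R+C$. This event has probability at most $\pi_x$, and $\E w^2\le C/N$.
\end{proof}

\subsection{Definition and properties of $Q$}

Let $A$ be a real symmetric $r\times r$ matrix, with $r$ bounded. Let $\bg=(g_1,\dots,g_r)$ have independent $\mathcal N(0,1/N)$ entries, independent of $K$. Define
\[
[K|A]=\begin{pmatrix}K&\bg\\ \bg^{\top}&A\end{pmatrix},\qquad T_A=(A-\omega)^{-1},\qquad \Delta(z)=(z-\omega)\mathrm I+\bg^\top G(z)\bg .
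\]
We always take $A$ near a diagonal matrix $A_0$ for which $[K|A_0]$ is admissible.

At any $z$ with $\|T_A\|\|\Delta(z)\|<1$, we have
\begin{equation}\label{eq:border}
\ell_{[K|A]}(z)=\ell_K(z)+\Tr\log(1-T_A\Delta(z))+\log|\det(A-\omega)|,
\end{equation}
where the middle term is given by its power series. To see this, note that $\Im\Delta$ is positive definite. Schur's formula gives
\[
\Tr\log([K|A]-z)=\Tr\log(K-z)+\Tr\log(A-\omega-\Delta),
\]
with branches that agree as $z\to\ii\infty$. Now deform $\Delta$ linearly to $0$. The last term changes by $\Tr\log(1-T_A\Delta)$, and its limit has imaginary part $-\pi(\nu([K|A])-\nu(K))$. This proves \eqref{eq:border}.

For a symmetric matrix $T$ put $\mathbf p(T)=(\Tr T,\Tr T^2,\Tr T^3)$. Give the variable $p_k$ weight $k$, and let
\[
\mathfrak P=\operatorname{span}\{1,\ p_1,\ p_2,\ p_1^2,\ p_3,\ p_1p_2,\ p_1^3\},\qquad L_k=\frac{\pd}{\pd p_k}.
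\]

\begin{lemma}\label{lem:P}
For each $I\subset[N]$ of bounded size there is a deterministic $P_x^I\in\mathfrak P$, independent of $r$ and $A_0$, with the following properties. Its coefficients of weight $k$ are $O_\prec(N^{-k/4}\pi_x)$, and $P_x^I(0)=\E\Phi_x(H^{(I)})$. For each $D$ that acts on the entries of $A$,
\[
\E D\Phi_x\big([H^{(I)}|A]\big)\Big|_{A=A_0}\approx D\big[P^I_x(\mathbf p(T_A))\big]\Big|_{A=A_0}.
\]
\end{lemma}

\begin{proof}
Put $K=H^{(I)}$ and
\begin{equation}\label{eq:F}
\mathcal F(T)=\Phi_x\big[\ell_K+\Tr\log(1-T\Delta)\big],
\end{equation}
which is defined for symmetric $T$ near $0$. Consider the expectation of its cubic Taylor polynomial at $T=0$. Replacing $\bg$ by $\bg O$, with $O$ orthogonal, preserves the law of $\bg$ and conjugates $\Delta$. So this expectation is a symmetric polynomial in the eigenvalues of $T$. It therefore equals $P_x^I(\mathbf p(T))$ for some $P_x^I\in\mathfrak P$, which is unique if $r\ge3$. Passing from $T$ to $T\oplus0$ does not change $\mathcal F$, so one polynomial serves for all $r$.

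If $|X_x(K)|>R+C$, then by \eqref{eq:rank} both the Taylor polynomial and $\Phi_x([K|A])$ vanish identically. The complementary event has probability at most $\pi_x$. On that event, $\theta_K(z)\prec N^{-1/4}$ at each point $z$ used by the observable. The Hanson--Wright inequality and the Ward identity give
\[
\|\Delta(z)-\theta_K(z)\mathrm I\|\prec\frac{\|G\|_{\mathrm{HS}}}N=\Big(\frac{\Im m_K(z)}{N\Im z}\Big)^{1/2}\prec N^{-1/4},
\]
where we used $\Im m_K\le\Im\theta_K$. Also $\Im z\,\|\Delta'\|\le\|\Im\Delta\|$. Thus $\Delta$ and $\eta_0\Delta'$ are $O_\prec(N^{-1/4})$.

Hence, with high probability on that event, \eqref{eq:border} gives $\Phi_x([K|A])=\mathcal F(T_A)$, and the derivatives of $\mathcal F$ of order $n$ are $O_\prec(N^{-n/4})$ on bounded sets. The cubic Taylor remainder and all its derivatives are then $O_\prec(1/N)$. Exceptional events contribute negligibly, because $D\Phi_x$ and the Taylor coefficients have polynomially bounded moments.
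\end{proof}

We define
\[
Q_x=P_x^{\emptyset}.
\]
The next lemma identifies $L_1$ with the generator of translations.

\begin{lemma}\label{lem:L1}
We have $L_1Q_x\approx N^{-1}\pd_xQ_x$.
\end{lemma}

\begin{proof}
In \eqref{eq:F} take $K=H$, $r=4$ and $T=\tau\oplus S$, where $S$ is $3\times3$. Label the Gaussian vectors $g_0,\dots,g_3$. Let $\Gamma$ be the block of $\Delta$ with indices $1,2,3$, and put $U=(1-S\Gamma)^{-1}S$. Then
\[
\pd_\tau\Tr\log(1-T\Delta)\big|_{\tau=0}=-\Delta_{00}-\sum_{b,c=1}^3\Delta_{0b}U_{bc}\Delta_{c0}.
\]
The derivative $\pd_\tau\mathcal F|_{\tau=0}$ is real-linear in this function of $z$, with coefficients independent of $g_0$. Averaging over $g_0$ turns $\Delta_{00}$ into $\theta_H$, and $\Delta_{0b}\Delta_{c0}$ into $N^{-1}g_b^\top G^2g_c=N^{-1}(\Gamma'-\mathrm I)_{bc}$. The average of the display is therefore
\[
\frac1N\,\pd_z\Big[\ell_H+\Tr\log(1-S\Gamma)\Big]+\frac1N\Tr U .
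\]
The first term contributes $N^{-1}\pd_x\mathcal F(S)$. By the bounds in the previous proof, the contribution of the second has Taylor coefficients with expectation $\approx0$.

Now take cubic Taylor polynomials in $S$, and then expectations. The part of degree at most two of $\pd_\tau\mathcal F|_{\tau=0}$ gives $(L_1Q_x)(\mathbf p(S))$. The cubic part consists of fourth derivatives of $\mathcal F$, so its expectation is $\approx0$.
\end{proof}

\section{Cumulant expansion to all orders}\label{sec:exp}

\subsection{Preliminaries and results}

Let $\mathfrak A$ be the algebra of real constant-coefficient differential operators on $\mathfrak P$ with no term of order zero. It has the basis
\[
L_1,\quad L_2,\quad L_3,\quad L_1^2,\quad L_1L_2,\quad L_1^3 .
\]
Estimates on elements of $\mathfrak A$ refer to their six coefficients.

Suppose that all indices of $D$ lie in $J\subset[N]$, and let $V_J$ be the restriction of $V$ to $J$. Define
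\begin{equation}\label{eq:DD}
\cD_D=D\exp\Big(\sum_{k=1}^3\beta_k(A)L_k\Big)\Big|_{A=\lambda V_J},\qquad \beta_k(A)=\Tr T_A^k-\Tr T_{\lambda V_J}^k .
\end{equation}
This operator does not depend on the choice of $J$, and it belongs to $\mathfrak A$ if $D\ne1$. Its coefficients are polynomials in the bounded numbers $a_i=(\lambda V_i-\omega)^{-1}$. The $\beta_k$ are invariant under conjugation of $A$ by diagonal sign matrices. Hence
\begin{equation}\label{eq:parity}
\cD_D=0\quad\text{if some index occurs an odd number of times in }D .
\end{equation}

\begin{proposition}\label{prop:exp}
For each $D\ne1$ with indices in $[N]$ there is $\cA_D=\cA_D(t,\lambda,\omega)\in\mathfrak A$, independent of $x$ and of the observable, such that
\[
\E D\Phi_x(H)\approx(\cA_DQ_x)(0).
\]
It is continuous in $t$ and smooth in $(\lambda,\omega)$, and
\[
\cA_D=\cD_D+O(q^{-1}),\qquad \cA_{\pd_{ij}^3}=O(q^{-2})\quad(i\ne j).
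\]
These two estimates may be differentiated once in $\lambda$ or $\omega$.
\end{proposition}

\subsection{Replacement of rows}

We allow three auxiliary Gaussian rows, which will serve to read off the coefficients of a polynomial. Let $b$ be either empty or a $3\times3$ diagonal matrix with entries in $\{1,2,3,4\}$. Put
\[
H^{I,b}=\big[H^{(I)}\,\big|\,\lambda V_I\oplus(\omega+b^{-1})\big].
\]
When $I$ and $b$ are both empty, this is $H$.

\begin{lemma}\label{lem:rows}
Let $I\subset[N]$ have bounded size and contain the indices of $D$. Then
\begin{equation}\label{eq:rows}
\E D\Phi_x(H^{\emptyset,b})\approx\E D\Phi_x(H^{I,b})+\sum_{D',J}c_{D',J}\,\E D'D\Phi_x(H^{J,b}).
\end{equation}
In the sum, $D'\ne1$, and $J\supset I$ is a subset of $[N]$ of bounded size that contains the indices of $D'$. The coefficients are continuous in $t$ and do not depend on $x,\lambda,\omega,b$ or the observable. They satisfy $\sum|c_{D',J}|=O(q^{-1})$. The sum of $|c_{D',J}|$ over all terms other than $D'=\pd_{ik}^3$ with $i\in I$, $k\notin I$ is $O(q^{-2})$.
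\end{lemma}

\begin{proof}
We first pass from $H^{I',b}$ to $H^{I,b}$ for an arbitrary $I'\subset I$. By Lemma \ref{lem:del}, we may remove the random parts of all entries whose two indices are auxiliary or in $I$. We then use \eqref{eq:interp} with
\[
\mathcal E=\{(i,k):i\in I\setminus I',\ k\in[N]\setminus I\}.
\]
At $\tau=0$ the matrix has the law of $H^{I,b}$. There are $O(N)$ positions in $\mathcal E$, and their cumulants of order $n\ge3$ are $t^{n/2}\kappa_n=O(N^{-1}q^{2-n})$. So the terms with $n=3$ have total weight $O(q^{-1})$, and the others have total weight $O(q^{-2})$.

Integrate \eqref{eq:interp}, and expand each resulting expectation about $\tau=0$ by the same formula. After $\lceil1/\delta\rceil$ rounds, the terms not yet evaluated at $\tau=0$ have total weight $O(1/N)$. They are $\approx0$ by Lemma \ref{lem:del}. We obtain
\begin{equation}\label{eq:step}
\E D\Phi_x(H^{I',b})\approx\E D\Phi_x(H^{I,b})+\sum_{D'}c_{D'}\,\E D'D\Phi_x(H^{I,b}),
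\end{equation}
where each $D'$ is a nonempty product of factors $\pd_e^n$ with $e\in\mathcal E$ and $n\ge3$. The $c_{D'}$ obey the bounds in the statement.

Start with $I'=\emptyset$. In each correction term, let $J$ be the union of $I$ and the indices of $D'$, and apply \eqref{eq:step} with $(I,J,D'D)$ in place of $(I',I,D)$. This produces a term of the required form, together with new corrections whose total weight is smaller by a factor $O(1/q)$. After $\lceil1/\delta\rceil$ repetitions, the remaining corrections are $\approx0$. The sizes of all sets and the orders of all derivatives stay bounded in terms of $\delta$, $|I|$ and the order of $D$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exp}}

Define the translates
\[
Q_x^J(\mathbf p)=P_x^J\big(\mathbf p+\mathbf p(T_{\lambda V_J})\big)\in\mathfrak P .
\]
Their coefficients are $O_\prec(\pi_x)$. Power sums add under direct sums, and the exponential in \eqref{eq:DD} is the translation by $(\beta_1,\beta_2,\beta_3)$. So Lemma \ref{lem:P} gives
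\begin{equation}\label{eq:eval}
\E D\Phi_x(H^{J,b})\approx(\cD_DQ_x^J)(\mathbf p(b))
\end{equation}
whenever the indices of $D$ lie in $J$.

We next express $Q_x^I$ through $Q_x$. Insert \eqref{eq:eval} in \eqref{eq:rows} with $D=1$. An element of $\mathfrak P$ is determined by its values at the $64$ points $\mathbf p(b)$. Indeed, it defines a cubic polynomial in the entries of $b$, and the three power sums are algebraically independent. Therefore
\[
Q_x^I\approx Q_x-\sum_{D',J}c_{D',J}\,\cD_{D'}Q_x^J .
\]
Substituting this relation into itself $\lceil1/\delta\rceil$ times yields
\begin{equation}\label{eq:remove}
Q_x^I\approx(1+\mathcal Z_I)Q_x,\qquad \mathcal Z_I\in\mathfrak A,\quad\mathcal Z_I=O(q^{-1}).
\end{equation}

Now let $D\ne1$, let $I$ be its set of indices, and let $b$ be empty. By \eqref{eq:rows}, \eqref{eq:eval} and \eqref{eq:remove}, the identity in the proposition holds with
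\[
\cA_D=\cD_D(1+\mathcal Z_I)+\sum_{D',J}c_{D',J}\,\cD_{D'D}(1+\mathcal Z_J).
\]
This gives $\cA_D=\cD_D+O(q^{-1})$. For $D=\pd_{ij}^3$, \eqref{eq:parity} removes the first term. It also removes the terms $D'=\pd_{ik}^3$ and $D'=\pd_{jk}^3$ with $k\notin I$, so only $O(q^{-2})$ remains. Finally, $\lambda$ and $\omega$ enter only through polynomials of bounded degree in the $a_i$, and \eqref{eq:parity} holds identically. Hence the estimates may be differentiated. \qed

\section{Proof of the comparison estimate}\label{sec:flow}

\subsection{Choice of the parameters}

Fix $n_0$ so large that the error in \eqref{eq:interp} is $O(N^{-10})$. Define
\[
\cG=\frac1N\sum_{i<j}\sum_{n=3}^{n_0}\frac{t^{n/2-1}\kappa_n}{2(n-1)!}\cA_{\pd_{ij}^n},\qquad
\cV=\frac1N\sum_iV_i\cA_{\pd_{ii}},\qquad
\cW=-L_1-\frac1N\sum_i\cA_{\pd_{ii}} .
\]
These operators will describe the effects of changing $t$, $\lambda$ and $\omega$, respectively.

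\begin{lemma}\label{lem:coef}
In the range \eqref{eq:range},
\begin{gather*}
\cG=\frac{ts}{q^2}\big(6v_4L_2+12v_5L_3+v_4L_1^2+4v_5L_1L_2\big)+O(q^{-3}),\\
\cV=-v_1L_1-2L_2+O(q^{-1}),\qquad \cW=3v_4L_3+O(q^{-1}).
\end{gather*}
The first derivatives in $\lambda,\omega$ are $O(q^{-2})$ for $\cG$ and $O(1)$ for $\cV$ and $\cW$.
\end{lemma}

\begin{proof}
The derivative bounds follow from Proposition \ref{prop:exp}. Within the stated errors we may therefore set $\lambda=1$ and $\omega=0$, so that $a_i=1/V_i$. We have $\cD_{\pd_{ii}}=-\sum_kk\,a_i^{k+1}L_k$. Together with $v_2=1$ and $v_3=0$, this gives $\cV$ and $\cW$.

In $\cG$, the terms $n=3$ and $n\ge5$ are $O(q^{-3})$ by Proposition \ref{prop:exp}. Let $A$ be the $2\times2$ matrix with diagonal $V_i,V_j$ and off-diagonal entry $w$. Up to $O(q^{-3})$, the term $n=4$ is $ts/q^2$ times the average over $i,j$ of the coefficient of $w^4$ in $\exp(\sum_k\beta_kL_k)$. Expanding $\log\det(1-yT_A)$ in $y$ gives
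\[
\sum_{k\ge1}\frac{\beta_k}k\,y^k=-\log\Big(1-\frac{w^2}{(V_i-y)(V_j-y)}\Big)+\log(1-w^2a_ia_j).
\]
The averaged coefficient of $w^4$ on the right is
\[
\tfrac12\big(\pair{(V-y)^{-2}}^2-1\big)=3v_4y^2+4v_5y^3+O(y^4),
\]
which yields $6v_4L_2+12v_5L_3$. The coefficients of $w^2$ in $\beta_1$ and $\beta_2$ are
\[
\gamma_1=a_ia_j(a_i+a_j),\qquad \gamma_2=2a_ia_j(a_i^2+a_ia_j+a_j^2).
\]
The quadratic term of the exponential contributes the average of $\frac12\gamma_1^2L_1^2+\gamma_1\gamma_2L_1L_2$, which is $v_4L_1^2+4v_5L_1L_2$.
\end{proof}

We define $\lambda(t)$ and $\omega(t)$ by $\lambda(0)=1$, $\omega(0)=0$ and the requirement that
\begin{equation}\label{eq:ode}
\text{the coefficients of $L_2$ and $L_3$ in }\ \cB_t=\cG+\dot\lambda\,\cV+\dot\omega\,\cW\ \text{ vanish.}
\end{equation}
Here the operators are evaluated at $(t,\lambda(t),\omega(t))$. By Lemma \ref{lem:coef}, this is a linear system for $(\dot\lambda,\dot\omega)$ with matrix $\diag(-2,3v_4)+O(1/q)$. It is thus a differential equation with a Lipschitz right side, and
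\[
\dot\lambda=\frac{3tsv_4}{q^2}+O(q^{-3}),\qquad\dot\omega=O(q^{-2}).
\]
The solution stays in the range \eqref{eq:range} and exists on $[0,1]$. Along it,
\begin{equation}\label{eq:B}
\cB_t=b_1(t)L_1+b_2(t)L_1^2+O(q^{-2})L_1L_2+O(q^{-2})L_1^3,
\end{equation}
with $b_1=-v_1\dot\lambda+O(q^{-3})$ and $b_2=tsv_4q^{-2}+O(q^{-3})$. We set
\[
\lambda_c=\lambda(1),\qquad\sh=-\int_0^1b_1(t)\,\dd t .
\]
These numbers satisfy \eqref{eq:lc}.

\subsection{Proof of Proposition \ref{prop:comp}}

We now let $Q_x$ and $\pi_x$ refer to $H_t$ and $\omega(t)$. For $a\le c_0/2$ define
\[
\Pi(R,a)=1+\sup_{t\in[0,1]}\frac1{\eta_0}\int_{|x-\cu|\le a}\P\big(|X_x(H_t)|\le R\big)\,\dd x .
\]

\emph{Step 1: the time derivative.} Let $u_x=\E\Phi_x(H_t)=Q_x(0)$. By \eqref{eq:interp} and Proposition \ref{prop:exp}, the off-diagonal entries contribute $N(\cG Q_x)(0)+O_\prec(\pi_x/q)$ to $\dot u_x$, because their total weight is $O(N/q)$.

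By the cumulant expansion, the random diagonal entries contribute at most
\[
\frac CN\sum_i\sum_{n=2}^{n_0}\E|\pd_{ii}^n\Phi_x|+O(N^{-10}).
\]
When the entries of $G$ are bounded, each derivative $\pd_{ii}^n$, $n\ge1$, of $Y$ or $X_x$ is $O(\Im G_{ii})$. Moreover, $N^{-1}\sum_i\Im G_{ii}\le\Im\theta_{H_t}\prec N^{-1/4}$ when $|X_x|\le R$. So this contribution is $O_\prec(N^{-1/4}\pi_x)$.

The motion of $\lambda$ contributes $\dot\lambda\sum_iV_i\,\E\pd_{ii}\Phi_x$. For the motion of $\omega$, note that $\ell_K(z)$ is unchanged if the same real number is added to $K$, $z$ and $\omega$. Thus
\[
\pd_\omega\Phi_x=-\pd_x\Phi_x-\sum_i\pd_{ii}\Phi_x .
\]
Proposition \ref{prop:exp} and Lemma \ref{lem:L1} now give
\begin{equation}\label{eq:ut}
\dot u_x=N(\cB_t^\alpha Q_x)(0)+O_\prec(\vartheta\pi_x).
\end{equation}
Here $\cB_t^\alpha$ is defined as in \eqref{eq:ode}, but with the operators evaluated at the coupling $\lambda(t)+\alpha N^{-1/2}$. By Lemma \ref{lem:coef}, $\cB_t^\alpha-\cB_t=O(q^{-2}N^{-1/2})$.

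\emph{Step 2: integration in $x$.} Let $\psi$ be supported in $|x-\cu|\le a$. Write $\Pi=\Pi(2R,a)$ and
\[
\widehat Q=\frac1{\eta_0}\int e^{\ii\xi x}\psi(x)\,Q_x\,\dd x .
\]
The coefficients of $\widehat Q$ of weight $k$ are $O_\prec(N^{-k/4}\Pi)$. By Lemma \ref{lem:L1} and integration by parts,
\begin{equation}\label{eq:hatL}
L_1\widehat Q=-\frac{\ii\xi}N\,\widehat Q+O_\prec(\Pi/N).
\end{equation}
This is a relation between polynomials, so we may apply $L_1$ and $L_2$ to it. Since $|\xi|\le C\min\{N^{3/4},qN^{1/2}\}$, we find
\begin{align*}
Nq^{-2}\,|L_1L_2\widehat Q(0)|&\prec q^{-2}\big(|\xi|N^{-1/2}+1\big)\Pi\prec\vartheta\Pi,\\
Nq^{-2}\,|L_1^3\widehat Q(0)|&\prec q^{-2}\big(|\xi|^3N^{-2}+1\big)\Pi\prec\vartheta\Pi,\\
N\,|(\cB_t^\alpha-\cB_t)\widehat Q(0)|&\prec q^{-2}N^{1/2}\big(|\xi|N^{-1}+N^{-1/2}\big)\Pi\prec\vartheta\Pi .
\end{align*}
From \eqref{eq:B}, \eqref{eq:ut} and \eqref{eq:hatL} we conclude that
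\begin{equation}\label{eq:closed}
\frac{\dd\widehat u}{\dd t}=\Big(-\ii\xi b_1(t)-t\,\xi^2\sigma^2\Big)\widehat u+O_\prec\big(\vartheta\,\Pi(2R,a)\big).
\end{equation}
The error in $b_2$ has been absorbed here, using $\xi^2N^{-1}q^{-3}=O(1/q)$.

\emph{Step 3: the bound on $\Pi$.} Apply \eqref{eq:closed} with $\xi=0$ and two cutoffs with values in $[0,1]$. Take $\varphi=\varphi(X)$ equal to $1$ for $|X|\le R$ and to $0$ for $|X|\ge2R$. Take $\psi$ equal to $1$ for $|x-\cu|\le a$ and supported in $|x-\cu|\le2a$. Lemma \ref{lem:gauss} gives $\widehat u(0)\prec1$. Integrating up to an arbitrary time, we obtain
\[
\Pi(R,a)\prec1+\vartheta\,\Pi(4R,2a)\qquad(2a\le c_0/2).
\]
Trivially $\Pi\le CN^{3/4}$. Choose a fixed $n$ with $\vartheta^n\le1/N$ and put $a=2^{-n-1}c_0$. Iterating $n$ times proves $\Pi(R,a)\prec1$ for every level $R$.

With this $a$, the error in \eqref{eq:closed} is $O_\prec(\vartheta)$. The coefficient of $\widehat u$ has nonpositive real part, so Duhamel's formula finishes the proof. \qed

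\section{Eigenvalue behaviors}\label{sec:behavior}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:regimes}}

We first recover the counting function from $Y$.

\begin{lemma}\label{lem:count}
Fix $\epsilon,M>0$ and put $\eta=\eta_0/R^2$. If $|X_x(K)|\le R$ and $|E-x|\le M\eta_0$, then
\[
n_K(E-\epsilon\eta_0)-O(1/R)\le Y_K(E+\ii\eta)\le n_K(E+\epsilon\eta_0)+O(1/R).
\]
\end{lemma}

\begin{proof}
Let $z_0=x+\ii\eta_0$. The hypothesis implies
\begin{equation}\label{eq:few}
\sum_l\frac{\eta_0^2}{|\mu_l-z_0|^2}=N\eta_0\Im m_K(z_0)\le R .
\end{equation}
Call $\mu_l$ near if $|\mu_l-E|<\epsilon\eta_0$. For $z=E+\ii y$ with $0<y\le\eta$,
\[
N\theta_K(z)-\sum_{\rm near}\frac1{\mu_l-z}
=N\theta_K(z_0)+N(z-z_0)-\sum_{\rm near}\frac1{\mu_l-z_0}+\sum_{\rm not\ near}\frac{z-z_0}{(\mu_l-z)(\mu_l-z_0)} .
\]
Each summand on the right is $O(\eta_0/|\mu_l-z_0|^2)$, so the right side is $O(R/\eta_0)$. Integrating in $y$ gives
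\[
Y_K(E+\ii\eta)=\#\{l:\mu_l\le E-\epsilon\eta_0\}-\nu(K)-\frac1\pi\sum_{\rm near}\arg(\mu_l-E-\ii\eta)+O(1/R).
\]
Each near eigenvalue contributes a number in $(0,1)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be $H_0=H^G$ or $H_1=H$, so that $\nu(K)=N_-$. Let $\mathcal O$ be either in $C_c^\infty(\R^k)$ or identically $1$. Fix a small $\epsilon>0$ and $M\ge3$. In the first case, also require the support of $\mathcal O$ to lie in $[-M+3,M-3]^k$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ below $1/3$ and to $1$ above $2/3$. For $0\le l\le k$ set
\[
y_l=-M+\epsilon\sum_{r\in\epsilon\mathbb Z\cap[-M,M]}\chi\big(j+l-Y_K(x+r\eta_0+\ii\eta_0/R^2)\big).
\]
Suppose that $|X_x(K)|\le R$. By Lemma \ref{lem:count}, the summand is $1$ if $x+(r+\epsilon)\eta_0<\mu_{i+l}$, and it is $0$ if $x+(r-\epsilon)\eta_0>\mu_{i+l}$. So $y_l$ is within $O(\epsilon)$ of the truncation of $(\mu_{i+l}-x)/\eta_0$ to $[-M,M]$.

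Let $\rho$ be a smooth probability density supported in $[-1,1]$. Let $\chi_R$ and $\psi$ be cutoffs with values in $[0,1]$. We take $\chi_R(X)$ equal to $1$ for $|X|\le R/2$ and to $0$ for $|X|\ge R$. We take $\psi$ as in Proposition \ref{prop:comp} and equal to $1$ in a neighborhood of $\cu$ of fixed size. For fixed $\tau\in\R$ put $\xi=\tau/h$, and consider the observable
\[
\Phi_x=\chi_R(X_x)\,\rho(y_0)\,e^{\ii\xi\eta_0y_0}\,\mathcal O(y_1-y_0,\dots,y_k-y_0).
\]
Write $\mathbf d(K)=\eta_0^{-1}(\mu_{i+l}-\mu_i)_{l=1}^k$. The observable vanishes unless $|x-\mu_i|\le2\eta_0$, and $\xi\eta_0=O(1)$. Hence, deterministically,
\begin{equation}\label{eq:recover}
\frac1{\eta_0}\int e^{\ii\xi x}\psi(x)\Phi_x(K)\,\dd x=\mathfrak w(K)\,e^{\ii\xi\mu_i(K)}\mathcal O(\mathbf d(K))+O(\epsilon),
\end{equation}
where
\[
\mathfrak w(K)=\frac1{\eta_0}\int\psi(x)\,\chi_R(X_x(K))\,\rho\Big(\frac{\mu_i(K)-x}{\eta_0}\Big)\dd x\in[0,1].
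\]

By Lemma \ref{lem:gauss}, the supremum of $|X_x(H^G)|$ over $|x-\mu_i^G|\le\eta_0$ is $O_\prec(1)$. A diagonal argument gives $R\le N^{o(1)}$, $R\to\infty$, such that $\mathfrak w(H^G)=1$ with probability tending to one. Use Proposition \ref{prop:comp} and \eqref{eq:recover} with $\mathcal O=1$ and $\tau=0$. Letting $N\to\infty$ and then $\epsilon\to0$, we find
\begin{equation}\label{eq:w}
\E\,\mathfrak w(H)\to1 .
\end{equation}
Since $\mathfrak w\le1$, the weight can be dropped from \eqref{eq:recover} for both matrices after taking expectations. For general $\mathcal O$ and $\tau$, the same argument now gives
\[
\E\,e^{\ii\tau(\mu_i-\cu_\alpha-\sh)/h}\mathcal O(\mathbf d(H))-\E\,e^{\ii\tau(\mu_i^G-\cu_\alpha+\sigma Z)/h}\mathcal O(\mathbf d(H^G))\to0 .
\]
The theorem follows by Fourier inversion in the first variable of $F$ and dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regimes}]
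In (1) and (2) the ratio $h/\eta_0$ is bounded. Pass to a subsequence along which it converges, and make a linear change of variables in Theorem \ref{thm:main}. For (3), take $k=0$. Then $h/\sigma$ is bounded above and below, and $(\mu_i^G-\cu_\alpha)/\sigma\to0$ in probability by Lemma \ref{lem:gauss}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}}

Let $\be=N^{-1/2}(1,\dots,1)^\top$.

\begin{lemma}\label{lem:iso}
The resolvent of $H$ satisfies $|\be^\top G\be-m_H|\prec\varepsilon_N^{1/4}$, simultaneously for all $z\in\mathbf S$.
\end{lemma}

\begin{proof}
Let $f$ be a product of boundedly many entries of $G$ and $\overline G$. Let $d$ be the number of its off-diagonal factors, and let $r$ be the number of indices that occur in it an odd number of times. We claim that, for every fixed $L\ge0$ and every admissible matrix,
\begin{equation}\label{eq:odd}
|\E f|\prec\big(N^{-r/2}+\varepsilon_N^{L/4}\big)\,\varepsilon_N^{d/4}.
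\end{equation}
For $L=0$ or $r=0$ this follows from Lemma \ref{lem:weak}.

We proceed by induction on $L$. Let $i$ be an odd index. Negating the off-diagonal entries of row and column $i$ changes the sign of $f$, so $\E f=0$ if these entries are Gaussian. By \eqref{eq:interp}, $\E f$ is then, up to a negligible error, a sum over $k\ne i$ and $n\ge3$ of terms $\E\pd_{ik}^nf$. These are evaluated at admissible matrices and have weights $O(N^{-1}\varepsilon_N^{n-2})$.

Each product in $\pd_{ik}^nf$ has at least $d-n$ off-diagonal factors. It has $r$ odd indices unless $k$ is one of the boundedly many odd indices of $f$, in which case it has at least $r-2$. Since $n-2\ge(n+1)/4$, the bound \eqref{eq:odd} for $L$ implies it for $L+1$. Taking $L$ large, we get $|\E f|\prec N^{-r/2}\varepsilon_N^{d/4}$.

Now expand $\E|N^{-1}\sum_{i\ne j}G_{ij}|^{2n}$. Every term has $d=2n$. A term with $r$ odd indices has at most $2n+r/2$ distinct indices. The moment is therefore $O_\prec(\varepsilon_N^{n/2})$. Markov's inequality and a union bound over a fine lattice in $\mathbf S$ finish the proof.
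\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The matrix in the theorem is $H+\mathfrak f\,\be\be^\top$ with $\mathfrak f\ge q$. Put $\eta=N^{-4/5}$. Let $y=\cu+o(1)$ be real and at distance at least $\eta$ from the spectrum of $H$. The spectral decomposition gives
\[
|\be^\top G(y)\be-\be^\top G(y+\ii\eta)\be|\le\sqrt2\,\Im\be^\top G(y+\ii\eta)\be .
\]
By Lemmas \ref{lem:weak} and \ref{lem:iso}, $\be^\top G(y+\ii\eta)\be=v_1+o(1)$ with high probability, for all such $y$. Hence $\mathfrak f^{-1}+\be^\top G(y)\be$ has the sign of $v_1$. Count the negative eigenvalues of
$\left(\begin{smallmatrix}H-y&\be\\ \be^\top&-1/\mathfrak f\end{smallmatrix}\right)$
through its two Schur complements. This gives
\begin{equation}\label{eq:inertia}
\#\{l:\widetilde\mu_l<y\}=\#\{l:\mu_l<y\}-\iota .
\end{equation}

The support of $\psi$ in \eqref{eq:w} may be an arbitrarily small fixed neighborhood of $\cu$. So $\mu_i=\cu+o(1)$ in probability. Also by \eqref{eq:w}, with probability tending to one there is $x$ with $|x-\mu_i|\le\eta_0$ and $|X_x(H)|\le R$. By \eqref{eq:few}, only $O(R)$ eigenvalues then lie within $\eta_0$ of $\mu_i$.

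We can thus find $y_-<\mu_i<y_+$, both at distance at least $\eta$ from the spectrum, with $y_+-y_-=O(R\eta)=o(\eta_0)$. By \eqref{eq:inertia}, $\widetilde\mu_{i-\iota}\in[y_-,y_+]$.
\end{proof}

\appendix

\section{The weak local law and the Gaussian model}

Choose $c_1\in(0,c_V/8]$ so small that $f_1(\omega)-\cu=-v_4\omega^3(1+\mathsf r(\omega))$ with $|\mathsf r|\le1/100$ for $|\omega|\le c_1$. Then $\cu-f_1$ is the cube of a conformal map near $0$ that is real and increasing on the real axis. Some cube root of $\cu-z$ lies in $\CC^+$, so uniqueness of $\Omega_1$ shows that $\Omega_1(z)\to0$ as $z\to\cu$. We fix $c_0$ so small that, for $z\in\CC^+$ with $|z-\cu|\le3c_0$,
\begin{equation}\label{eq:trap}
|\Omega_1(z)|\le\frac{c_1}2,\qquad\text{and}\qquad |\omega|\le c_1,\ \ f_1(\omega)=z+o(1)\ \Longrightarrow\ |\omega|\le \frac{c_1}2 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:weak}}

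Let $w_j$ be independent centered variables that satisfy \eqref{eq:mom}, and let $B_j,B_{jk}$ be deterministic. After truncation at $N^\epsilon/q$, \cite[Lemma 3.8]{EKYY1} gives
\begin{align*}
\sum_jw_jB_j&\prec\frac{\max_j|B_j|}q+\Big(\frac1N\sum_j|B_j|^2\Big)^{1/2},\\
\sum_{j,k}w_jB_{jk}w_k-\sum_j\E w_j^2\,B_{jj}&\prec\frac{\max_{j,k}|B_{jk}|}q+\Big(\frac1{N^2}\sum_{j,k}|B_{jk}|^2\Big)^{1/2}.
\end{align*}
Let $G^{(i)}$ be the resolvent of $K^{(\{i\})}$, and let $\widehat\Omega=z+m_K(z)$. We apply these bounds to the identities
\[
\frac1{G_{ii}}=K_{ii}-z-\sum_{j,k\ne i}K_{ij}G^{(i)}_{jk}K_{ki},\qquad G_{ij}=-G_{ii}\sum_{k\ne i}K_{ik}G^{(i)}_{kj}\quad(i\ne j),
\]
and use the Ward identity and interlacing. On the event that the entries of $G$ and of all $G^{(i)}$ are bounded by a fixed constant, we obtain
\begin{equation}\label{eq:sc}
1/G_{ii}=d_i-\widehat\Omega+O_\prec(\varepsilon_N),\qquad G_{ij}\prec\varepsilon_N\quad(i\ne j).
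\end{equation}
If moreover $\min_i|d_i-\widehat\Omega|\ge c$, then averaging gives $f_1(\widehat\Omega)=z+O_\prec(\varepsilon_N)$.

At $\Im z=c_0$ both conditions hold trivially. There $\widehat\Omega=\Omega_1(z+o(1))$, so $|\widehat\Omega|\le c_1/2$. Now decrease $\Im z$ along a lattice of mesh $N^{-10}$, under the hypothesis
\[
|\widehat\Omega|\le c_1,\qquad\max_{i,j}\Big|G_{ij}-\frac{\delta_{ij}}{d_i-\widehat\Omega}\Big|\le\varepsilon_N^{1/2}.
\]
Since $G^{(i)}_{jk}=G_{jk}-G_{ji}G_{ik}/G_{ii}$, the hypothesis implies both conditions. By \eqref{eq:sc} and \eqref{eq:trap}, its two bounds then improve by a factor of two with high probability. By Lipschitz continuity, the hypothesis holds at the next lattice point. A union bound extends it to all of $\mathbf S$. The bound on $|\widehat\Omega|$ in the lemma follows from $f_1(\widehat\Omega)=z+o(1)$. \qed

\subsection{Proof of Lemma \ref{lem:gauss}}

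Let $\lambda=1+\alpha N^{-1/2}$, and let $\varrho$ be the density whose Stieltjes transform is $m_\lambda$. Start at $\Im z=c_0$ and use \eqref{eq:trap} and continuity. This gives $|\Omega_\lambda|\le c_1/2$ for $|\Re z-\cu|\le c_0$ and $0<\Im z\le c_0$. In this region, \eqref{eq:f} shows that $|\Omega_\lambda(z)|+N^{-1/4}$ is comparable to $|z-\cu_\alpha|^{1/3}+N^{-1/4}$.

For $|z-\cu_\alpha|\ge C\eta_0$ the cubic term in \eqref{eq:f} dominates. The only continuous branch that stays in $\CC^+$ has $\arg\Omega_\lambda\in[\pi/4,3\pi/4]$. Thus $\varrho(E)$ is comparable to $|E-\cu_\alpha|^{1/3}$ there.

We also have
\[
\int\log(y-z)\varrho(y)\,\dd y=\pair{\log(\lambda V-\Omega_\lambda)}+\tfrac12(\Omega_\lambda-z)^2,
\]
because the two sides have the same derivative and the same behavior at infinity. Take $z=\cu_\alpha+\ii0$. The derivative of the right side in $\Omega$ is $f_\lambda(\Omega)-\cu_\alpha$, which is $O(\eta_0)$ for $\Omega=O(N^{-1/4})$. Comparing with $\Omega=\ii0$ and taking imaginary parts, we get
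\begin{equation}\label{eq:mass}
N\int_{-\infty}^{\cu_\alpha}\varrho=N_-+O(1).
\end{equation}

The matrix $H^G$ is of Wigner type. Its variances are of order $1/N$, its mean is bounded and diagonal, and $(\lambda V_i-\Omega_\lambda)^{-1}$ is bounded near $\cu$. The fluctuation scale of $\varrho$ is $O(\eta_0)$ for $|E-\cu|\le c_0/2$. For such $E$ and fixed $\epsilon>0$, the local law and the rigidity estimate of \cite[Theorem 2.5 and Corollary 2.6]{EKS}, which cover both symmetry classes, give
\[
|m_{H^G}(E+\ii\eta)-m_\lambda(E+\ii\eta)|\prec\frac1{N\eta}\quad(\eta=N^\epsilon\eta_0),\qquad
|\mu^G_{k(E)}-E|\prec\eta_0\quad(\varrho(E)>0),
\]
where $k(E)=\lceil N\int_{-\infty}^E\varrho\rceil$.

By \eqref{eq:pick}, passing from height $N^\epsilon\eta_0$ to height $\eta_0$ changes $|\theta_{H^G}|$ by a factor of at most $N^\epsilon$. This proves the first assertion for each $x$, and a lattice argument makes it simultaneous. For the second assertion, take $E_\pm=\cu_\alpha\pm N^\epsilon\eta_0$. By \eqref{eq:mass} and the lower bound on $\varrho$, we have $k(E_-)<i<k(E_+)$. Rigidity at $E_\pm$ completes the proof. \qed

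\begin{thebibliography}{99}
\bibitem{ASS} M. Aizenman, R. Sims, S. Starr, Extended variational principle for the Sherrington--Kirkpatrick spin-glass model, \emph{Phys. Rev. B} 68 (2003).
\bibitem{AEK} O. Ajanki, L. Erd\H{o}s, T. Kr\"uger, Singularities of solutions to quadratic vector equations on the complex upper half-plane, \emph{Comm. Pure Appl. Math.} 70 (2017).
\bibitem{Bi} P. Biane, On the free convolution with a semi-circular distribution, \emph{Indiana Univ. Math. J.} 46 (1997).
\bibitem{BK} P. Bleher, A. Kuijlaars, Large $n$ limit of Gaussian random matrices with external source, part III: double scaling limit, \emph{Comm. Math. Phys.} 270 (2007).
\bibitem{BoH} P. Bourgade, J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.
\bibitem{BH} E. Br\'ezin, S. Hikami, Universal singularity at the closure of a gap in a random matrix theory, \emph{Phys. Rev. E} 57 (1998).
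\bibitem{CP} M. Capitaine, S. P\'ech\'e, Fluctuations at the edges of the spectrum of the full rank deformed GUE, \emph{Probab. Theory Related Fields} 165 (2016).
\bibitem{CEKS} G. Cipolloni, L. Erd\H{o}s, T. Kr\"uger, D. Schr\"oder, Cusp universality for random matrices II: the real symmetric case, \emph{Pure Appl. Anal.} 1 (2019).
\bibitem{EHR} L. Erd\H{o}s, J. Henheik, V. Riabov, Cusp universality for correlated random matrices, \emph{Comm. Math. Phys.} (2025).
\bibitem{EKYY1} L. Erd\H{o}s, A. Knowles, H.-T. Yau, J. Yin, Spectral statistics of Erd\H{o}s--R\'enyi graphs I: local semicircle law, \emph{Ann. Probab.} 41 (2013).
\bibitem{EKYY2} L. Erd\H{o}s, A. Knowles, H.-T. Yau, J. Yin, Spectral statistics of Erd\H{o}s--R\'enyi graphs II: eigenvalue spacing and the extreme eigenvalues, \emph{Comm. Math. Phys.} 314 (2012).
\bibitem{EKS} L. Erd\H{o}s, T. Kr\"uger, D. Schr\"oder, Cusp universality for random matrices I: local law and the complex Hermitian case, \emph{Comm. Math. Phys.} 378 (2020).
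\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau, J. Yin, Rigidity of eigenvalues of generalized Wigner matrices, \emph{Adv. Math.} 229 (2012).
\bibitem{He} Y. He, Edge universality of sparse Erd\H{o}s--R\'enyi digraphs, \emph{Probab. Theory Related Fields}.
\bibitem{HK} Y. He, A. Knowles, Fluctuations of extreme eigenvalues of sparse Erd\H{o}s--R\'enyi graphs, \emph{Probab. Theory Related Fields} 180 (2021).
\bibitem{HeK} J. Henheik, A. Knowles, Bernoulli flow for Erd\H{o}s--R\'enyi graphs, arXiv:2609.15566.
\bibitem{HLY15} J. Huang, B. Landon, H.-T. Yau, Bulk universality of sparse random matrices, \emph{J. Math. Phys.} 56 (2015).
\bibitem{HLY20} J. Huang, B. Landon, H.-T. Yau, Transition from Tracy--Widom to Gaussian fluctuations of extremal eigenvalues of sparse Erd\H{o}s--R\'enyi graphs, \emph{Ann. Probab.} 48 (2020).
\bibitem{HY} J. Huang, H.-T. Yau, Edge universality of sparse random matrices, arXiv:2206.06580.
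\bibitem{Le} J. Lee, Higher order fluctuations of extremal eigenvalues of sparse random matrices, arXiv:2108.11634.
\bibitem{LS15} J. O. Lee, K. Schnelli, Edge universality for deformed Wigner matrices, \emph{Rev. Math. Phys.} 27 (2015).
\bibitem{LS18} J. O. Lee, K. Schnelli, Local law and Tracy--Widom limit for sparse random matrices, \emph{Probab. Theory Related Fields} 171 (2018).
\bibitem{LY} J. O. Lee, I. Yeo, Local laws and spectral properties of deformed sparse random matrices, arXiv preprint, July 2025.
\bibitem{MF} A. Mirlin, Y. Fyodorov, Universality of level correlation function of sparse random matrices, \emph{J. Phys. A} 24 (1991).
\bibitem{Pas} L. Pastur, On the spectrum of random matrices, \emph{Theoret. and Math. Phys.} 10 (1972).
\bibitem{SX} K. Schnelli, Y. Xu, Convergence rate to the Tracy--Widom laws for the largest eigenvalue of Wigner matrices, \emph{Comm. Math. Phys.} 393 (2022).
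\bibitem{TV} T. Tao, V. Vu, Random matrices: universality of local eigenvalue statistics, \emph{Acta Math.} 206 (2011).
\bibitem{TW} C. Tracy, H. Widom, The Pearcey process, \emph{Comm. Math. Phys.} 263 (2006).
\end{thebibliography}

\end{document}
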